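\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ber}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Hudson's Theorem on the Affine Group\\ and the Hyperbolic Plane}
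\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all signals with a non-negative Wigner distribution for the time-scale quantizations built from Unterberger's unitary reflections. In Hudson's classical theorem the non-negative states are Gaussians, parametrized up to symmetry by a point of the right half-plane. On the affine group we show that this point is replaced by an arbitrary holomorphic self-map of the right half-plane. On the hyperbolic plane the non-negative states correspond exactly to the bounded convex domains in $\C$, and the coherent states correspond to the disc.

For the unitary Wigner function of the $\mathrm{SU}(1,1)$ discrete series we show that convexity is always sufficient, and that it is necessary up to an explicit error which vanishes in the semiclassical limit. Finally, we prove that no pure state has a non-negative Stratonovich--Weyl distribution when the symmetry group is compact and connected. In particular, every pure spin state has Wigner negativity.
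\end{abstract}

\section{Introduction}

The \textit{Wigner distribution} of a signal $f\in L^2(\R)$,
\[
W_f(x,\omega):=\int_{\R}f\left(x+\frac t2\right)\overline{f\left(x-\frac t2\right)}e^{-2\pi i\omega t}\,dt,
\]
has the marginals of an energy density but is rarely non-negative. By \textit{Hudson's theorem} \cite{Hudson}, we have $W_f\geq0$ precisely when $f$ is a multiple of a time-frequency shift of a Gaussian
\begin{equation}\label{gaussian}
e^{-Ht^2},\qquad H\in\Pi:=\{\zeta\in\C:\re\zeta>0\}.
\end{equation}
Versions of this result are known on many abelian groups \cite{Gross,NR}, and the answer is again a family of suitably interpreted Gaussians.

In time-scale analysis the symmetries are given by the affine group $\Aff=\R\times\R_+$, which acts on $L^2(\R_+):=L^2(\R_+,r^{-1}dr)$ by $U(x,a)\psi(r):=e^{2\pi ixr}\psi(ar)$. Berge, Berge, and Luef \cite{BBL} studied the \textit{affine Wigner distribution}
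\begin{equation}\label{Waff}
W_{\Aff}^\psi(x,a):=\int_\R\psi(a\lambda(u))\overline{\psi(a\lambda(-u))}e^{-2\pi ixu}\,du,\qquad \lambda(u):=\frac{ue^u}{e^u-1},
\end{equation}
which is the symbol of the rank-one operator $\psi\otimes\overline\psi$ in the quantization of \cite{GGV}. They pointed to two pieces of the classical theory that were missing. The first is that the quantization of a point mass, the \textit{Grossmann--Royer operator}, is classically twice a unitary reflection, whereas for \eqref{Waff} it is unbounded. The second is a Hudson theorem. They conjectured that the only non-negative states are the Klauder wavelets $Cr^\alpha e^{-br}$ with $\alpha,b\in\Pi$; see also the examples of Flandrin \cite{Flandrin}.

The positivity question has also been raised for the discrete series of $\mathrm{SU}(1,1)$, which extends $U$ to all motions of the hyperbolic plane. Klimov et al.\ \cite{Klimov} proved that the coherent states have positive Wigner functions. Kam \cite{Kam} found non-negative states that are not coherent, and noted that no characterization was known. We are not aware of an earlier complete description of the non-negative states in either setting.

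We give such a description by taking the first missing piece as the starting point. A.~and J.~Unterberger \cite{U,UU} introduced unitary reflections $R_\nu$ of $L^2(\R_+)$, which we use for $1<\nu\leq\infty$, and quantized a symbol by integrating it against their conjugates under $U$. Following the recipe of \cite{BBL}, we let $W_\nu^\psi$ be the symbol of $\psi\otimes\overline\psi$.

For $\nu=\infty$ the reflection is $\psi(r)\mapsto\psi(1/r)$, and one obtains
\begin{equation}\label{Winf}
W_\infty^\psi(x,a):=\int_\R\psi(a\kappa(u))\overline{\psi(a\kappa(-u))}e^{-2\pi ixu}\,du,\qquad \kappa(u):=\sqrt{1+\frac{u^2}4}+\frac u2.
\end{equation}
In \eqref{Waff} the scale $a$ is the logarithmic mean of the two arguments of $\psi$, and in \eqref{Winf} it is their geometric mean. The distribution \eqref{Winf} belongs to the Bertrand family \cite{Bertrand} and is known in signal analysis as the \textit{active Unterberger distribution}. Our first main result is the following.

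\begin{theorem*}
Let $\psi\in L^2(\R_+)$ be non-zero. Then $W_\infty^\psi\geq0$ if and only if
\begin{equation}\label{psiH}
\psi=C\,U(x,a)\psi_H,\qquad \psi_H(r):=\exp\left(\int_1^r\left(\frac1{t^2}-1\right)H(t)\,dt\right),
\end{equation}
where $C\in\C$, $(x,a)\in\Aff$, and $H:\Pi\to\Pi$ is holomorphic. The data $C,x,a,H$ are unique, and every $H$ occurs.
\end{theorem*}

Near $r=1$ the function $\psi_H$ resembles $e^{-H(1)(r-1)^2}$. Thus the number $H$ in \eqref{gaussian} has become a function.

For $1<\nu<\infty$ the reflection is a Hankel transform, and $W_\nu^\psi$ is covariant under all M\"obius transformations of the upper half-plane $\HH$. The answer is now expressed through the analytic wavelet transform
\begin{equation}\label{bergman}
\Ber_\nu\psi(z):=c_\nu\int_0^\infty\psi(r)r^{\nu/2}e^{2\pi izr}\,\frac{dr}r,\qquad z\in\HH,\quad c_\nu^2:=\frac{(4\pi)^\nu}{\Gamma(\nu)}.
\end{equation}

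\begin{theorem*}
Let $1<\nu<\infty$ and let $\psi\in L^2(\R_+)$ be non-zero. Then $W_\nu^\psi\geq0$ if and only if
\[
\Ber_\nu\psi=(\phi')^{\nu/2},
\]
where $\phi$ maps $\HH$ conformally onto a bounded convex domain. Every bounded convex domain occurs.
\end{theorem*}

Up to constants and M\"obius transformations, the non-negative states are therefore the plane convex bodies up to direct similarity. Neither theorem assumes any regularity of $\psi$. Both proofs begin, as Hudson's does, by testing against coherent states. Besides the absence of zeros, we extract from this a first order differential inequality. The solutions of that inequality have a Herglotz representation, and each of them turns out to be a non-negative state.

The distributions $W_\nu$ satisfy Moyal's orthogonality relation only when paired with the expectation values $P_\nu^\psi$ of the reflections. Between the two lies a unitary distribution $S_\nu^\psi$, which is the Wigner function of \cite{Klimov} with Bargmann index $\nu/2$. For these we use Pommerenke's \textit{order} $\ord\phi$, defined in \eqref{order}. It is at most one exactly when $\phi$ is a conformal map onto a convex domain.

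\begin{theorem*}
Let $1<\nu<\infty$ and let $\psi\in L^2(\R_+)$ be non-zero. If $\Ber_\nu\psi=(\phi')^{\nu/2}$ with $\ord\phi\leq1$, then $S_\nu^\psi\geq0$ and $P_\nu^\psi\geq0$. Conversely, if $S_\nu^\psi\geq0$ or $P_\nu^\psi\geq0$, then $\Ber_\nu\psi=(\phi')^{\nu/2}$ with $\ord\phi\leq1+1/\nu$.
\end{theorem*}

The sphere behaves in the opposite way. Davis et al.\ \cite{Davis} proved that the Wigner function of a spin coherent state takes negative values, and suggested that the same holds for every pure spin state. We confirm this for all compact connected groups, by combining the orthogonality relation with an argument of Gichev \cite{Gichev}.

\begin{theorem*}
For an irreducible representation of dimension greater than one of a compact connected Lie group, no Stratonovich--Weyl correspondence assigns a non-negative function to a pure state.
\end{theorem*}

The exact classifications concern $W_\nu$ for $1<\nu\leq\infty$. For $S_\nu$ and $P_\nu$ with $\nu$ fixed, a gap of size $1/\nu$ remains. We make no claim about the conjecture of \cite{BBL} for the particular kernel \eqref{Waff}.

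Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:basic} defines the distributions for arbitrary signals. The two classifications are proved in Sections~\ref{sec:affine} and~\ref{sec:hyperbolic}. The last two theorems above are proved in Section~\ref{sec:unitary}. In Section~\ref{sec:applications} we compute exact positivity thresholds and construct Wigner distributions supported on sets of finite area. Section~\ref{sec:further} states two open problems.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the first entry, and $\psi\otimes\overline\psi$ is the operator $\langle\,\cdot\,,\psi\rangle\psi$. We write $z=x+iy$ for points of $\HH$. The hyperbolic distance of curvature $-1$ is denoted by $d$, and the hyperbolic area by $d\mu=y^{-2}\,dx\,dy$. The same symbols are used on the unit disc $\DD$. A power of a zero-free holomorphic function is defined through any holomorphic logarithm.

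\subsection{Cauchy Wavelets and the Scalogram}

Fix $1<\nu<\infty$. The \textit{coherent states} are the unit vectors
\[
e_z(r):=c_\nu(yr)^{\nu/2}e^{-2\pi i\bar zr},\qquad z\in\HH.
\]
They satisfy $U(-x_0,y_0)e_z=e_{x_0+y_0z}$ and $\langle\psi,e_z\rangle=y^{\nu/2}\Ber_\nu\psi(z)$. A gamma integral gives
\begin{equation}\label{overlap}
\Ber_\nu e_w(z)=(\im w)^{\nu/2}\left(\frac{z-\bar w}{2i}\right)^{-\nu},\qquad |\langle e_w,e_z\rangle|^2=\cosh^{-2\nu}\frac{d(z,w)}2 .
\end{equation}
The \textit{scalogram} of $\psi$ is
\[
Q^\psi(z):=|\langle\psi,e_z\rangle|^2=y^\nu|\Ber_\nu\psi(z)|^2 .
\]
By the Paley--Wiener theorem for Bergman spaces \cite{DGM}, the transform $\Ber_\nu$ is a bijection from $L^2(\R_+)$ onto the holomorphic functions $f$ with $\int_\HH y^\nu|f|^2\,d\mu<\infty$, and
\begin{equation}\label{isometry}
\int_\HH Q^\psi\,d\mu=\frac{4\pi}{\nu-1}\|\psi\|^2 .
\end{equation}

The coherent states span a dense subspace. Hence \eqref{overlap} shows that $Q^\psi(z)\to0$ as $z$ leaves every compact subset of $\HH$. Moreover, a bounded operator $A$ is determined by its \textit{covariant symbol} $z\mapsto\langle Ae_z,e_z\rangle$. Indeed, $(\im z\im w)^{-\nu/2}\langle Ae_w,e_z\rangle$ is holomorphic in $(z,\bar w)$, and is therefore determined by its values for $z=w$.

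\subsection{Invariant Operators on the Hyperbolic Plane}

Let $\Delta$ be the Laplace--Beltrami operator of $\HH$, and write the spectrum of $-\Delta$ as $\frac14+\tau^2$ with $\tau\geq0$. The \textit{Sobolev spaces} are $\mathcal H^\sigma:=(1-\Delta)^{-\sigma/2}L^2(\HH)$. The space $\mathcal H^2$ contains $C_c^\infty(\HH)$ as a dense subspace and embeds in the bounded continuous functions. Thus $\mathcal H^{-2}$ is a space of distributions that contains all finite measures.

We use the basic theorem on the spherical transform \cite{Helgason}. If $k(d(i,\cdot))\in L^1(\HH)$, then the operator with kernel $k(d(z,w))$ is the function of $\Delta$ with \textit{multiplier}
\begin{equation}\label{selberg}
\int_\HH k(d(i,z))\,y^{\frac12+i\tau}\,d\mu(z).
\end{equation}
Let $C_s$, $s>1$, be the operator with kernel $\cosh^{-s}d(z,w)$. Let $B$ be the \textit{Berezin transform}, with kernel $|\langle e_w,e_z\rangle|^2$.

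The multipliers in the next lemma are classical \cite{Berezin,UU}. The use of a product formula and the heat semigroup to prove positivity follows \cite{Klimov}, where it is applied to powers of $B$.

\begin{lemma}\label{multipliers}
The operators $C_s$ and $B$ are bounded and injective on every $\mathcal H^\sigma$, and
\begin{equation}\label{factor}
B=c\,C_\nu C_{\nu+1}
\end{equation}
for a constant $c>0$. The operator $D:=C_\nu B^{-1/2}$ is an isomorphism from $\mathcal H^{-1/2}$ onto $L^2(\HH)$. It is bounded and self-adjoint on $L^2(\HH)$, where it preserves non-negativity.
\end{lemma}

\begin{proof}
We have
\[
\cosh d(i,z)=\frac{1+x^2+y^2}{2y},\qquad \cosh^2\frac{d(i,z)}2=\frac{x^2+(1+y)^2}{4y}.
\]
After integrating in $x$, the integrals \eqref{selberg} for $C_s$ and $B$ are positive constants times
\begin{align*}
\int_0^\infty\frac{y^{s-\frac32+i\tau}}{(1+y^2)^{s-\frac12}}\,dy&=\frac{\left|\Gamma\left(\frac12\left(s-\frac12+i\tau\right)\right)\right|^2}{2\Gamma(s-\frac12)},\\
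\int_0^\infty\frac{y^{\nu-\frac32+i\tau}}{(1+y)^{2\nu-1}}\,dy&=\frac{\left|\Gamma\left(\nu-\frac12+i\tau\right)\right|^2}{\Gamma(2\nu-1)},
\end{align*}
respectively. These functions are bounded and strictly positive. The duplication formula gives \eqref{factor}.

Put $p:=\nu-\frac12$. Up to positive constants, the multiplier of $D$ is
\[
\left|\frac{\Gamma\left(\frac{p+i\tau}2\right)}{\Gamma\left(\frac{p+1+i\tau}2\right)}\right|
=\frac{\Gamma\left(\frac p2\right)}{\Gamma\left(\frac{p+1}2\right)}\prod_{n=0}^\infty\left(\frac{1+\tau^2/(p+2n+1)^2}{1+\tau^2/(p+2n)^2}\right)^{1/2}.
\]
By Stirling's formula this is comparable to $(1+\tau^2)^{-1/4}$, which gives the mapping properties.

Each factor in the product is a positive multiple of
\[
\exp\left(\frac12\int_{(p+2n)^2}^{(p+2n+1)^2}\frac{dt}{\tau^2+t}\right),
\]
which is completely monotone as a function of $\tau^2$. Hence so is the product. By Bernstein's theorem, $D$ is an integral of the operators $e^{t(\Delta+1/4)}$, $t\geq0$, against a positive measure. These operators preserve non-negativity.
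\end{proof}

\subsection{Herglotz Functions and Convex Maps}

Let $\mathcal P$ be the cone of holomorphic functions on $\Pi$ with non-negative real part. An element of $\mathcal P$ is either an imaginary constant or a self-map of $\Pi$. By the Herglotz theorem, the elements of $\mathcal P$ are the functions
\begin{equation}\label{herglotz}
H(r)=i\gamma+\int_{\R\cup\{\infty\}}k_c(r)\,d\sigma(c),\qquad k_c(r):=\frac{1+icr}{r+ic},\quad k_\infty(r):=r,
\end{equation}
where $\gamma\in\R$ and $\sigma$ is a finite positive measure on the circle $\R\cup\{\infty\}$. Since $k_c(1)=1$, the sets $\{H\in\mathcal P:|H(1)|\leq M\}$ are compact under locally uniform convergence. For $r>0$ we have $\re k_c(r)=r(1+c^2)/(r^2+c^2)$, and therefore
\begin{equation}\label{harnackH}
\re H(r)\geq\min(r,1/r)\re H(1).
\end{equation}

Now let $\phi$ be holomorphic on $\HH$ with zero-free derivative. Take any conformal map $T$ of $\DD$ onto $\HH$ and put $\Phi:=\phi\circ T$. The function $y|\phi'|$ on $\HH$ then corresponds to $\frac12(1-|z|^2)|\Phi'(z)|$ on $\DD$. The \textit{order} of $\phi$ is the Lipschitz constant of $\log(y|\phi'|)$ with respect to $d$. Computing the hyperbolic gradient gives
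\begin{equation}\label{order}
\ord\phi=\sup_{z\in\DD}\left|\frac{1-|z|^2}2\,\frac{\Phi''(z)}{\Phi'(z)}-\bar z\right|.
\end{equation}

We call a holomorphic map \textit{convex} if it is injective and has a convex image. On a disc centered at the origin, a map $\Phi$ with zero-free derivative is convex if and only if
\begin{equation}\label{study}
\re\left(1+\frac{z\Phi''(z)}{\Phi'(z)}\right)>0
\end{equation}
there, see \cite[Theorem 2.11]{Duren}. The following consequence is due to Pommerenke \cite{Pommerenke}.

\begin{lemma}\label{pommerenke}
If $\ord\phi\leq1$, then $\phi$ is convex. If $\ord\phi\leq\alpha$ with $\alpha>1$, then $\phi$ is convex on every hyperbolic disc of radius $\operatorname{artanh}(1/\alpha)$.
\end{lemma}

\begin{proof}
Multiply the expression in \eqref{order} by $z$ and take real parts. For $\alpha\geq1$ this gives
\[
\re\left(1+\frac{z\Phi''(z)}{\Phi'(z)}\right)\geq\frac{1-2\alpha|z|+|z|^2}{1-|z|^2}.
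\]
Since $\tanh d(0,z)=2|z|/(1+|z|^2)$, the right-hand side is positive when $\alpha\tanh d(0,z)<1$. The point $T(0)$ is arbitrary.
\end{proof}

\section{Quantization by Reflections}\label{sec:basic}

\subsection{The Inversion}

The conjugates of $\psi(r)\mapsto\psi(1/r)$ under $U$ are the unitary involutions
\[
R_\infty(x,a)\psi(r):=e^{2\pi ix\left(\frac ra-\frac ar\right)}\psi\left(\frac{a^2}r\right),\qquad(x,a)\in\Aff .
\]
The \textit{Fuchs calculus} \cite{U} sends a symbol $f$ to $2\int f(x,a)R_\infty(x,a)\,a^{-1}da\,dx$. With respect to $s^{-1}ds$, this operator has the kernel
\begin{equation}\label{kernel}
K(r,s)=\int_\R f(x,m)e^{2\pi ix(r-s)/m}\,dx,\qquad m=\sqrt{rs}.
\end{equation}
The points $r_\pm:=a\kappa(\pm u)$ satisfy
\begin{equation}\label{identities}
r_+r_-=a^2,\qquad r_+-r_-=au,\qquad r_++r_-=a\sqrt{4+u^2},\qquad\frac{dr_+\,dr_-}{r_+r_-}=\frac{2\,du\,da}{a\sqrt{4+u^2}}.
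\end{equation}
Solving \eqref{kernel} for $f$ when $K(r,s)=\psi(r)\overline{\psi(s)}$ thus leads to \eqref{Winf}.

\begin{remark}
Formula \eqref{kernel} makes sense for any mean $m=\sqrt{rs}\,e^{\ell(\log(r/s))}$, where $\ell$ is smooth and even with $\ell(0)=0$ and $|\ell'|<\frac12$. The point mass at $(0,1)$ is then quantized to a weighted composition operator along the curve $m=1$. Its modulus is multiplication by $(\frac14-\ell'^2)^{-1/2}$. The logarithmic mean gives \eqref{Waff} and has $\ell'\to\frac12$ at infinity, which accounts for the unboundedness found in \cite{BBL}. Only the geometric mean gives a multiple of a unitary operator.
\end{remark}

To interpret \eqref{Winf} for a general $\psi\in L^2(\R_+)$, put
\[
F_a^\psi(u):=\psi(a\kappa(u))\overline{\psi(a\kappa(-u))}.
\]
Since $\kappa(2\sinh v)=e^v$, the Cauchy--Schwarz inequality shows that $a\mapsto F_a^\psi$ is bounded and continuous with values in $L^1(\R,(4+u^2)^{-1/2}du)$. Hence $W_\infty^\psi(\cdot,a)$ is a tempered distribution that depends continuously on $a$. It follows that $W_\infty^\psi\geq0$ as a distribution on $\Aff$ if and only if
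\begin{equation}\label{positivity}
\int_\R F_a^\psi(u)\widehat\varphi(u)\,du\geq0\quad\text{for all $a>0$ and all Schwartz functions $\varphi\geq0$}.
\end{equation}
This condition is invariant under the affine group, because $F_a^{U(x,b)\psi}(u)=e^{2\pi ixau}F_{ab}^\psi(u)$.

\subsection{The Hyperbolic Reflections}

Let $1<\nu<\infty$. Define $R_\nu(i)$ by
\[
\Ber_\nu(R_\nu(i)\psi)(z):=(z/i)^{-\nu}\,\Ber_\nu\psi(-1/z),
\]
with the principal branch. By \eqref{isometry} this is a unitary involution. It implements the geodesic symmetry about $i$, and it acts on $\psi$ as a Hankel transform of order $\nu-1$. Put $R_\nu(x+iy):=U(-x,y)R_\nu(i)U(-x,y)^*$. From \eqref{overlap} we get $\langle R_\nu(i)e_z,e_z\rangle=(2y)^\nu(1+|z|^2)^{-\nu}$, so by covariance
\begin{equation}\label{symbolR}
\langle R_\nu(w)e_z,e_z\rangle=\cosh^{-\nu}d(z,w).
\end{equation}

Up to a positive constant, the calculus of \cite{UU} sends a symbol $f$ to $\int_\HH f(w)R_\nu(w)\,d\mu(w)$. By \eqref{symbolR} this operator has the covariant symbol $C_\nu f$. The symbol of $\psi\otimes\overline\psi$ should therefore be $C_\nu^{-1}Q^\psi$.

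To see that this exists, consider $\mathcal T\varphi:=\int_\HH\varphi(z)\,e_z\otimes\overline{e_z}\,d\mu(z)$ for $\varphi\in C_c(\HH)$. We have $\|\mathcal T\varphi\|_{\mathcal{HS}}^2=\langle B\varphi,\varphi\rangle$. Hence $\mathcal T$ extends to a bounded map from $L^2(\HH)$ to the Hilbert--Schmidt operators, with $\mathcal T^*\mathcal T=B$. Its adjoint sends an operator to its covariant symbol. Both $\mathcal T$ and $\mathcal T^*$ are injective, so the polar decomposition reads
\[
\mathcal T^*=B^{1/2}V,
\]
where $V$ is a unitary map from the Hilbert--Schmidt operators onto $L^2(\HH)$.

\begin{definition}
For $\psi\in L^2(\R_+)$ we define
\[
S_\nu^\psi:=V(\psi\otimes\overline\psi)\in L^2(\HH),\qquad W_\nu^\psi:=D^{-1}S_\nu^\psi\in\mathcal H^{-1/2},\qquad P_\nu^\psi(w):=\langle R_\nu(w)\psi,\psi\rangle .
\]
\end{definition}

In the terminology of \cite{UU}, $W_\nu^\psi$ and $P_\nu^\psi$ are the active and passive symbols of $\psi\otimes\overline\psi$. All three distributions are covariant under the M\"obius group. Since $V$ is unitary, $S_\nu$ satisfies the orthogonality relation $\langle S_\nu^{\psi_1},S_\nu^{\psi_2}\rangle=|\langle\psi_1,\psi_2\rangle|^2$, just as \eqref{Waff} does.

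\begin{lemma}\label{chain}
With $c$ as in \eqref{factor}, we have
\[
S_\nu^\psi=DW_\nu^\psi,\qquad P_\nu^\psi=DS_\nu^\psi,\qquad Q^\psi=C_\nu W_\nu^\psi=c\,C_{\nu+1}P_\nu^\psi .
\]
\end{lemma}

\begin{proof}
The first identity is the definition. For $\varphi\in C_c(\HH)$, the bounded operators $\int\varphi R_\nu\,d\mu$ and $V^*D\varphi$ both have the covariant symbol $C_\nu\varphi$, so they coincide. Their expectation values in $\psi$ are $\int\varphi P_\nu^\psi\,d\mu$ and $\langle D\varphi,S_\nu^\psi\rangle$. As $P_\nu^\psi$ is real, this gives the second identity. The remaining ones follow from $Q^\psi=B^{1/2}S_\nu^\psi$ and \eqref{factor}.
\end{proof}

\begin{lemma}\label{measure}
We have $W_\nu^\psi\geq0$ if and only if there is a positive Borel measure $m$ on $\HH$ with
\begin{equation}\label{mixture}
Q^\psi(z)=\int_\HH\cosh^{-\nu}d(z,w)\,dm(w),\qquad z\in\HH.
\end{equation}
In that case $m$ is finite and equals $W_\nu^\psi$.
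\end{lemma}

\begin{proof}
Assume \eqref{mixture}. Integrating in $z$ and using \eqref{isometry} shows that $m$ is finite. Thus $m\in\mathcal H^{-2}$ and $C_\nu m=Q^\psi=C_\nu W_\nu^\psi$. Since $C_\nu$ is injective, $m=W_\nu^\psi$.

Conversely, a non-negative distribution $W_\nu^\psi$ is a Radon measure $m$. Let $0\leq\varphi\in C_c^\infty(\HH)$. Choose smooth compactly supported cut-offs $\chi_n\uparrow1$ with uniformly bounded gradients, such that $\chi_n=1$ on the disc of radius $n$ about $i$. The function $C_\nu\varphi$ is smooth and non-negative, and $\chi_nC_\nu\varphi\to C_\nu\varphi$ in $\mathcal H^1$. Monotone convergence gives
\[
\int_\HH Q^\psi\varphi\,d\mu=\langle W_\nu^\psi,C_\nu\varphi\rangle=\int_\HH C_\nu\varphi\,dm .
\]
By Tonelli's theorem, \eqref{mixture} holds almost everywhere. As before $m$ is finite, so both sides are continuous.
\end{proof}

By \eqref{symbolR}, condition \eqref{mixture} says that $\psi\otimes\overline\psi=\int R_\nu\,dm$. We are thus asking which rank-one operators are positive combinations of reflections.

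\section{The Affine Hudson Theorem}\label{sec:affine}

\begin{theorem}\label{thm:affine}
For a non-zero $\psi\in L^2(\R_+)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $W_\infty^\psi\geq0$.
\item For all $1<\nu<\infty$ and $x\in\R$, the function $y\mapsto|\Ber_\nu\psi(x+iy)|$ is non-increasing.
\item $\psi=C\,U(x,a)\psi_H$ as in \eqref{psiH}, for a holomorphic map $H:\Pi\to\Pi$.
\end{enumerate}
The data in (iii) are unique, and $\psi_H\in L^2(\R_+)$ for every such $H$.
\end{theorem}

The passage from (ii) to (iii) has to produce analyticity from an $L^2$ function. We isolate it in a lemma. Let $\mathcal C$ be the convex cone of functions on $\Pi$ of the form
\begin{equation}\label{cone}
h(r)=\beta+i\gamma r+\left(\frac1r-r\right)H(r),\qquad\beta,\gamma\in\R,\quad H\in\mathcal P.
\end{equation}
The representation is unique since $h(1)=\beta+i\gamma$. Put $N(h):=|\beta|+|\gamma|+|H(1)|$. Every sequence in $\mathcal C$ on which $N$ is bounded has a subsequence along which $\beta$, $\gamma$, and $H$ converge. This subsequence converges locally uniformly to an element of $\mathcal C$, and the values of $N$ converge as well.

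\begin{lemma}\label{postwidder}
If a non-zero $\psi\in L^2(\R_+)$ satisfies (ii), then $\psi$ agrees almost everywhere with a smooth zero-free function, and $r\psi'(r)/\psi(r)$ extends to an element of $\mathcal C$.
\end{lemma}

\begin{proof}
For $s>\frac12$ define
\begin{equation}\label{laplace}
L_s(\zeta):=\int_0^\infty\psi(r)r^se^{-\zeta r}\,\frac{dr}r,\qquad\zeta\in\Pi.
\end{equation}
This function is holomorphic and not identically zero, and $\Ber_{2s}\psi(z)=c_{2s}L_s(-2\pi iz)$. Condition (ii) says that $\re(-L_s'\overline{L_s})\geq0$. The meromorphic function $-L_s'/L_s$ therefore has non-negative real part, so it has no poles. Hence $L_s$ is zero-free and $-L_s'/L_s\in\mathcal P$.

Consider the Post--Widder approximations
\[
\psi_s(r):=\frac{(s/r)^s}{\Gamma(s)}L_s(s/r),\qquad r\in\Pi.
\]
For $r>0$ we can write
\[
\psi_s(r)=\int_0^\infty\psi(rt)\,\frac{(st)^se^{-st}}{\Gamma(s)}\,\frac{dt}t.
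\]
This is an average of dilates of $\psi$ against a probability measure with mean $1$ and variance $1/s$. Hence $\psi_s\to\psi$ in $L^2(\R_+)$ as $s\to\infty$. On $\Pi$ we have
\[
h_s(r):=\frac{r\psi_s'(r)}{\psi_s(r)}=-s+\frac{G_s(r)}r,\qquad G_s(r):=-s\,\frac{L_s'(s/r)}{L_s(s/r)},
\]
and $G_s\in\mathcal P$.

We claim that $h_s\in\mathcal C$. Represent $G_s$ as in \eqref{herglotz} and use the identities
\[
\frac{i\gamma}r=i\gamma r+\left(\frac1r-r\right)i\gamma,\qquad\frac{k_\infty(r)}r=1,\qquad\frac{k_c(r)}r=1+\left(\frac1r-r\right)\frac1{r+ic}.
\]
They put $h_s$ in the form \eqref{cone} with $H(r)=i\gamma+\int_\R(r+ic)^{-1}d\sigma(c)$, which lies in $\mathcal P$. The constant $-s$ is absorbed in $\beta$.

Suppose that $N(h_s)\to\infty$ along a sequence $s\to\infty$. After passing to a subsequence, $h_s/N(h_s)$ converges locally uniformly to some $h_*\in\mathcal C$ with $N(h_*)=1$. Divide the equation
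\begin{equation}\label{ode}
r\psi_s'=h_s\psi_s
\end{equation}
by $N(h_s)$ and take the limit in the sense of distributions on $\R_+$. The left-hand side tends to zero, so $h_*\psi=0$. Since $h_*$ is a non-zero holomorphic function, this forces $\psi=0$, a contradiction.

Hence $h_s$ converges to some $h\in\mathcal C$ along a sequence $s\to\infty$. Now \eqref{ode} gives $r\psi'=h\psi$ in the sense of distributions. Thus $\psi(r)=C\exp\int_1^rh(t)\,t^{-1}dt$ almost everywhere, with $C\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
\textit{(i) implies (ii).} Let $\zeta=\xi+i\eta\in\Pi$. By \eqref{laplace} and \eqref{identities},
\begin{align*}
-\frac{\partial}{\partial\xi}|L_s(\zeta)|^2
&=\int_0^\infty\!\!\int_0^\infty(r_++r_-)\,\psi(r_+)\overline{\psi(r_-)}\,(r_+r_-)^se^{-\zeta r_+-\bar\zeta r_-}\,\frac{dr_+\,dr_-}{r_+r_-}\\
&=2\int_0^\infty a^{2s}\int_\R F_a^\psi(u)\,e^{-a\xi\sqrt{4+u^2}}e^{-ia\eta u}\,du\,da,
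\end{align*}
where the integrals converge absolutely. For $b>0$ we have the subordination formula
\[
e^{-b\sqrt{4+u^2}}=\frac b{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-b^2/(4t)}e^{-t(4+u^2)}\,dt .
\]
It shows that the Schwartz function $e^{-a\xi\sqrt{4+u^2}}e^{-ia\eta u}$ is the Fourier transform of a non-negative function. By \eqref{positivity} the inner integral above is non-negative, and (ii) follows.

\textit{(ii) implies (iii).} By Lemma \ref{postwidder}, the function $|\psi|$ is smooth and positive. It cannot be monotone since it lies in $L^2(\R_+,r^{-1}dr)$, so it has a critical point. Condition (ii) is invariant under $U$. After a dilation we may assume that the critical point is $r=1$, and after a modulation that $\psi'(1)=0$.

Apply Lemma \ref{postwidder} to this normalized function. We get $r\psi'/\psi=h\in\mathcal C$ with $h(1)=0$. Hence $\beta=\gamma=0$ in \eqref{cone}, and $\psi=C\psi_H$ with $H\in\mathcal P$. If $H$ were an imaginary constant, then $|\psi|$ would be constant. Thus $H$ maps $\Pi$ into $\Pi$.

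\textit{(iii) implies (i).} Let $\mathcal F$ be the class of continuous functions $\psi$ on $\R_+$ such that $F_a^\psi$ is positive definite for every $a>0$. It contains the constants and is closed under products and locally uniform limits. By Bochner's theorem and affine invariance, it suffices to show that $\psi_H\in\mathcal F$.

Let $\beta,b,b',c\in\R$ and $\alpha>0$. From \eqref{identities} we obtain
\begin{align*}
\psi(r)&=r^\beta: & F_a^\psi(u)&=a^{2\beta},\\
\psi(r)&=e^{i(br+b'/r)}: & F_a^\psi(u)&=e^{i(ba-b'/a)u},\\
\psi(r)&=(r+ic)^{-\alpha}: & F_a^\psi(u)&=(a^2+c^2-icau)^{-\alpha},
\end{align*}
with principal branches. The last function equals $\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-t(a^2+c^2)}e^{itcau}\,dt$. Hence all three types belong to $\mathcal F$.

For $c\neq0,\infty$ we have the partial fraction expansion
\[
\left(\frac1{r^2}-1\right)k_c(r)=-ic-\frac i{cr^2}+\frac{1+c^{-2}}r-\frac{(c+c^{-1})^2}{r+ic}.
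\]
Integrating shows that $\psi_{tk_c}$, for $t>0$, is a constant times a product of the three types above. The function $\psi_{i\gamma}$ is a constant times one of the second type. Since $\psi_{H_1+H_2}=\psi_{H_1}\psi_{H_2}$, we conclude that $\psi_H\in\mathcal F$ whenever the measure $\sigma$ in \eqref{herglotz} has finite support in $\R\setminus\{0\}$. Such measures are weakly dense among the finite positive measures on $\R\cup\{\infty\}$. Weak convergence of $\sigma$ gives locally uniform convergence of $\psi_H$. Thus $\psi_H\in\mathcal F$ for all $H\in\mathcal P$.

\textit{Square integrability and uniqueness.} Inserting \eqref{harnackH} in \eqref{psiH} gives
\[
\log|\psi_H(r)|\leq\left(\tfrac12-|\log r|\right)\re H(1),
\]
so $\psi_H\in L^2(\R_+)$. The function $|\psi_H|$ is strictly increasing on $(0,1)$ and strictly decreasing on $(1,\infty)$. Hence $\psi$ determines $a$. The conditions $\psi_H'(1)=0$ and $\psi_H(1)=1$ then determine $x$ and $C$, and the logarithmic derivative determines $H$.
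\end{proof}

\begin{example}
A constant $H$ gives $\psi_H(r)=e^{-H(r+1/r-2)}$. The map $H(r)=sr/(1+r)$ with $s>0$ gives the Morse ground state $r^se^{-s(r-1)}$. The map $H(r)=2sr$ gives $r^{2s}e^{-s(r^2-1)}$.
\end{example}

\begin{remark}
Since $\psi_H^t=\psi_{tH}$, non-negativity is preserved by all positive powers. Each measure $W_\infty^\psi(\cdot,a)$ is thus a multiple of an infinitely divisible law. The proof exhibits it as an extended generalized gamma convolution in the sense of Thorin, see \cite{Bondesson}.
\end{remark}

\section{The Hyperbolic Hudson Theorem}\label{sec:hyperbolic}

Throughout this section $1<\nu<\infty$. If $\Ber_\nu\psi=(\phi')^{\nu/2}$, then
\begin{equation}\label{radius}
Q^\psi=(y|\phi'|)^\nu .
\end{equation}
For injective $\phi$, the scalogram is thus a power of the conformal radius of $\phi(\HH)$, up to a constant.

\begin{lemma}\label{harnack}
Let $\psi\neq0$ and $s>0$. Assume that $Q^\psi=\int\cosh^{-s}d(\cdot,w)\,dm(w)$ for a positive measure $m$. Then
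\begin{equation}\label{harnackQ}
Q^\psi(z)\leq e^{s\,d(z,z')}Q^\psi(z'),\qquad z,z'\in\HH.
\end{equation}
Moreover, \eqref{harnackQ} implies that $\Ber_\nu\psi=(\phi')^{\nu/2}$, where $\phi'$ is zero-free and $\ord\phi\leq s/\nu$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\cosh d(z',w)\leq e^{d(z,z')}\cosh d(z,w)$, and \eqref{harnackQ} follows. As $Q^\psi$ is not identically zero, \eqref{harnackQ} shows that $\Ber_\nu\psi$ has no zeros. Let $\phi$ be a primitive of $(\Ber_\nu\psi)^{2/\nu}$. By \eqref{radius} and \eqref{harnackQ}, the function $\log(y|\phi'|)$ has Lipschitz constant at most $s/\nu$.
\end{proof}

\begin{lemma}\label{bounded}
Let $\phi$ map $\HH$ conformally onto a convex domain $\Omega$. Then $(\phi')^{\nu/2}$ lies in $\Ber_\nu L^2(\R_+)$ if and only if $\Omega$ is bounded.
\end{lemma}

\begin{proof}
Let $\delta$ be the Euclidean distance to $\partial\Omega$. The Schwarz lemma and Koebe's theorem give
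\[
\delta(\phi(z))\leq2y|\phi'(z)|\leq4\delta(\phi(z)).
\]
Hence $\int_\HH(y|\phi'|)^\nu d\mu$ is comparable to the Euclidean integral of $\delta^{\nu-2}$ over $\Omega$. If $\Omega$ is bounded and convex, then $\{w\in\Omega:\delta(w)<t\}$ has area $O(t)$. The integral is then finite since $\nu>1$.

If $\Omega$ is unbounded, it contains a half-strip. Along the preimage of the central ray, $y|\phi'|$ stays bounded away from zero. This is impossible for a scalogram, which tends to zero at infinity.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
For a non-zero $\psi\in L^2(\R_+)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $W_\nu^\psi\geq0$.
\item $Q^\psi(z)\leq e^{\nu d(z,z')}Q^\psi(z')$ for all $z,z'\in\HH$.
\item $\Ber_\nu\psi=(\phi')^{\nu/2}$ for a conformal map $\phi$ of $\HH$ onto a bounded convex domain.
\end{enumerate}
Every such map $\phi$ occurs. Two maps give proportional signals if and only if $\phi_2=A\phi_1+A'$ for constants $A\neq0$ and $A'$.
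\end{theorem}

\begin{proof}
Lemmas \ref{measure} and \ref{harnack} show that (i) implies (ii). Lemmas \ref{harnack}, \ref{pommerenke}, and \ref{bounded} show that (ii) implies (iii). Every $\phi$ occurs by Lemma \ref{bounded}, and the last statement holds because $\Ber_\nu$ is injective. It remains to prove that (iii) implies (i).

We move to the disc, writing $\Phi=\phi\circ T$ and $Q=Q^\psi\circ T$. By \eqref{study} and the Herglotz theorem, there is a probability measure $\sigma$ on $\partial\DD$ with
\begin{equation}\label{curvature}
1+\frac{z\Phi''(z)}{\Phi'(z)}=\int_{\partial\DD}\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta).
\end{equation}
Integrating gives $\log|\Phi'(z)/\Phi'(0)|=-\int\log|\zeta-z|^2\,d\sigma(\zeta)$. Define
\[
\Lambda(z,X):=\frac{1+|z|^2-2\re(z\overline X)}{1-|z|^2},\qquad z\in\DD,\quad X\in\overline\DD .
\]
This function is positive, and it is affine in $X$. On the circle it equals $\Lambda(z,\zeta)=|\zeta-z|^2/(1-|z|^2)$. Since $\sigma$ has mass one, \eqref{radius} becomes
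\begin{equation}\label{geomean}
Q(z)=Q(0)\exp\left(-\nu\int_{\partial\DD}\log\Lambda(z,\zeta)\,d\sigma(\zeta)\right).
\end{equation}

The next step turns this geometric mean into an arithmetic one. We claim that for every probability measure $\sigma$ on $\partial\DD$ there is a probability measure $\eta$ on $\overline\DD$ such that
\begin{equation}\label{markovkrein}
\exp\left(-\nu\int_{\partial\DD}\log\Lambda(z,\zeta)\,d\sigma(\zeta)\right)=\int_{\overline\DD}\Lambda(z,X)^{-\nu}\,d\eta(X),\qquad z\in\DD.
\end{equation}
Suppose first that $\sigma=\sum_{j=1}^n\sigma_j\delta_{\zeta_j}$ with $\sigma_j>0$. Let $(t_1,\dots,t_n)$ have the Dirichlet distribution, whose density on the simplex $\sum t_j=1$ is proportional to $\prod t_j^{\nu\sigma_j-1}$. For $A_j>0$ we have Feynman's formula
\[
\prod_{j=1}^nA_j^{-\nu\sigma_j}=\mathbb E\Big[\Big(\sum_{j=1}^nt_jA_j\Big)^{-\nu}\Big].
\]
It follows by writing each factor as a gamma integral and integrating out the sum of the $n$ variables. Take $A_j=\Lambda(z,\zeta_j)$. As $\Lambda$ is affine in its second argument, \eqref{markovkrein} holds with $\eta$ the law of $\sum t_j\zeta_j$.

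A general $\sigma$ is a weak limit of finitely supported probability measures. A subsequence of the corresponding measures $\eta$ converges weakly on $\overline\DD$. Both integrands in \eqref{markovkrein} are continuous for fixed $z$, so the claim follows.

For the measure $\sigma$ in \eqref{curvature} we have $\eta(\partial\DD)=0$. Indeed, a conformal map onto $\HH$ that sends $\zeta\in\partial\DD$ to $\infty$ turns $\Lambda(\cdot,\zeta)^{-\nu}$ into a multiple of $y^\nu$, whose integral against $\mu$ is infinite. Since $Q$ is integrable, Tonelli's theorem rules out mass on the circle.

Each $X\in\DD$ can be written as $X(w)=2w/(1+|w|^2)$ for a unique $w\in\DD$; this is the passage between the Klein and Poincar\'e models. The formula
\[
\cosh d(z,w)=\frac{(1+|z|^2)(1+|w|^2)-4\re(z\bar w)}{(1-|z|^2)(1-|w|^2)}
\]
gives $\Lambda(z,X(w))=\cosh d(z,w)/\cosh d(0,w)$. By \eqref{geomean} and \eqref{markovkrein}, we therefore have \eqref{mixture} with the positive measure
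\begin{equation}\label{explicit}
dm(w)=Q(0)\cosh^\nu d(0,w)\,d\eta(X(w)).
\end{equation}
Lemma \ref{measure} shows that $W_\nu^\psi=m\geq0$.
\end{proof}

\begin{remark}
Identity \eqref{markovkrein} is a form of the Cifarelli--Regazzini identity \cite{CR}, and $\eta$ is the law of the barycenter of a Dirichlet process with parameter $\nu\sigma$. The measure $2\pi\sigma$ is the curvature measure of the boundary of the domain, pulled back to the circle. Thus \eqref{explicit} expresses every non-negative Wigner distribution through the curvature of a convex curve.
\end{remark}

\section{Distributions with the Orthogonality Relation}\label{sec:unitary}

\subsection{The Discrete Series}

\begin{theorem}\label{thm:sandwich}
Let $1<\nu<\infty$ and let $\psi\in L^2(\R_+)$ be non-zero. Each of the following statements implies the next:
\begin{enumerate}[(i)]
\item $\Ber_\nu\psi=(\phi')^{\nu/2}$ with $\ord\phi\leq1$.
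\item $S_\nu^\psi\geq0$.
\item $P_\nu^\psi\geq0$.
\item $\Ber_\nu\psi=(\phi')^{\nu/2}$ with $\ord\phi\leq1+1/\nu$.
\end{enumerate}
In (iv), the map $\phi$ is convex on every hyperbolic disc of radius $\frac12\log(2\nu+1)$.
\end{theorem}

\begin{proof}
Statement (i) is equivalent to condition (ii) of Theorem \ref{thm:hyperbolic}, so it makes $W_\nu^\psi$ a finite positive measure. For $t>0$, the function $e^{t\Delta}W_\nu^\psi$ is then non-negative and lies in $L^2(\HH)$. Lemmas \ref{multipliers} and \ref{chain} give
\[
e^{t\Delta}S_\nu^\psi=De^{t\Delta}W_\nu^\psi\geq0.
\]
Letting $t\to0$ yields (ii). The identity $P_\nu^\psi=DS_\nu^\psi$ and the continuity of $P_\nu^\psi$ show that (ii) implies (iii). If (iii) holds, then $Q^\psi=c\,C_{\nu+1}P_\nu^\psi$ satisfies the assumption of Lemma \ref{harnack} with $s=\nu+1$. This gives (iv). The final statement is Lemma \ref{pommerenke}.
\end{proof}

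The gap closes in the semiclassical limit $\nu\to\infty$. Let $\phi$ have a zero-free derivative and assume that $\int_\HH(y|\phi'|)^{\nu_0}\,d\mu<\infty$ for some $\nu_0>1$. Then $(y|\phi'|)^{\nu_0}$ is a scalogram and hence bounded. For every $\nu\geq\nu_0$ there is consequently a signal $\psi^{(\nu)}\in L^2(\R_+)$ with $\Ber_\nu\psi^{(\nu)}=(\phi')^{\nu/2}$. Theorems \ref{thm:hyperbolic} and \ref{thm:sandwich} give the following dichotomy.

\begin{corollary}
If $\phi$ is convex, then $S_\nu^{\psi^{(\nu)}}$ and $P_\nu^{\psi^{(\nu)}}$ are non-negative for all $\nu\geq\nu_0$. If $\phi$ is not convex, then $\ord\phi>1$, and both take negative values for all $\nu\geq\nu_0$ with $\nu>1/(\ord\phi-1)$.
\end{corollary}

\subsection{Compact Groups}

Let $\pi$ be an irreducible unitary representation of a compact connected Lie group $G$ on a space $E$. Let $X$ be a homogeneous space of $G$ with an invariant measure. A \textit{Stratonovich--Weyl correspondence} is, in particular, a linear map $A\mapsto W_A$ from the operators on $E$ to $L^2(X)$ such that
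\begin{equation}\label{SW}
W_{\pi(g)A\pi(g)^*}(x)=W_A(g^{-1}x),\qquad\langle W_{A_1},W_{A_2}\rangle_{L^2(X)}=\langle A_1,A_2\rangle_{\mathcal{HS}}.
\end{equation}
The spin Wigner functions \cite{VG} are the case $G=\mathrm{SU}(2)$, $X=S^2$.

\begin{theorem}\label{thm:compact}
Assume \eqref{SW} and $\dim E>1$. Then there is no non-zero $\psi\in E$ with $W_{\psi\otimes\overline\psi}\geq0$.
\end{theorem}

\begin{proof}
Suppose that $W:=W_{\psi\otimes\overline\psi}\geq0$ with $\psi\neq0$. The translates of $W$ span a finite-dimensional space, so $W$ is real analytic on the connected manifold $X$. It is not the zero function, and is therefore positive almost everywhere. Put $F(g):=\langle\pi(g)\psi,\psi\rangle$. By \eqref{SW},
\[
|F(g)|^2=\int_XW(g^{-1}x)W(x)\,dx>0,\qquad g\in G.
\]

That $F$ must have a zero is a result of Gichev \cite{Gichev}, and we include a short proof. The center of $G$ acts by scalars, so the commutator subgroup acts irreducibly. Let $K$ be its universal cover, which is compact, and regard $F$ as a function on $K$. Fix a bi-invariant metric on $K$. By Schur's lemma, $F$ is an eigenfunction of the Laplacian $\Delta_K$ with a real eigenvalue.

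As $K$ is simply connected and $F$ is zero-free, we can write $F=\rho e^{i\theta}$ with smooth real functions $\rho>0$ and $\theta$. Then
\[
\operatorname{div}(\rho^2\nabla\theta)=\im\left(\overline F\,\Delta_KF\right)=0.
\]
Multiplying by $\theta$ and integrating gives $\int_K\rho^2|\nabla\theta|^2=0$. Thus $\theta$ is constant and $\int_KF\neq0$. This is impossible, since $E$ contains no non-zero $K$-invariant vector.
\end{proof}

\section{Applications}\label{sec:applications}

In this section we use the Cayley transform $T(z)=i(1+z)/(1-z)$. The Laguerre functions
\[
\mathcal L_n(r):=\sqrt{\frac{n!}{\Gamma(n+\nu)}}\,(4\pi r)^{\nu/2}e^{-2\pi r}L_n^{(\nu-1)}(4\pi r),\qquad n\geq0,
\]
are dilates of the orthonormal basis used in \cite{BBL}. Write $(\nu)_n:=\Gamma(\nu+n)/\Gamma(\nu)$. The generating function of the Laguerre polynomials gives
\begin{equation}\label{laguerre}
(1-z)^{-\nu}\,\Ber_\nu\psi(T(z))=\sum_{n=0}^\infty\sqrt{\frac{(\nu)_n}{n!}}\,\langle\psi,\mathcal L_n\rangle z^n.
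\end{equation}
When $\Ber_\nu\psi=(\phi')^{\nu/2}$, the left-hand side is a constant multiple of $(\Phi')^{\nu/2}$.

\subsection{Exact Thresholds}

\begin{corollary}
Let $1<\nu<\infty$, $n\geq1$, and $t\in\C$. Then $W_\nu^{\mathcal L_0+t\mathcal L_n}\geq0$ if and only if
\[
|t|\leq\frac\nu{\nu+2n}\sqrt{\frac{n!}{(\nu)_n}}.
\]
\end{corollary}

\begin{proof}
The series \eqref{laguerre} equals $1+qz^n$ with $q=t\sqrt{(\nu)_n/n!}$. It is zero-free only when $|q|\leq1$. Condition \eqref{study} then reads
\[
1+\frac{2n}\nu\re\frac{qz^n}{1+qz^n}>0,\qquad z\in\DD.
\]
The infimum of the real part is $-|q|/(1-|q|)$, so this holds exactly when $|q|\leq\nu/(\nu+2n)$.
\end{proof}

\begin{corollary}
Let $\psi(r)=r^\alpha e^{-br}$ with $\alpha,b\in\Pi$, and let $1<\nu\leq\infty$. Then $W_\nu^\psi\geq0$ if and only if $\alpha$ is real and $\alpha\leq\nu/2$.
\end{corollary}

\begin{proof}
For $\nu=\infty$ we have $-L_s'(\zeta)/L_s(\zeta)=(s+\alpha)/(\zeta+b)$ in \eqref{laplace}. This lies in $\mathcal P$ exactly when $\alpha$ is real, and Theorem \ref{thm:affine} applies.

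For finite $\nu$ we may take $b=2\pi$ by covariance. Then \eqref{laguerre} is a multiple of $(1-z)^{\alpha-\nu/2}$, so
\[
1+\frac{z\Phi''(z)}{\Phi'(z)}=1+\left(1-\frac{2\alpha}\nu\right)\frac z{1-z}.
\]
The function $z/(1-z)$ maps $\DD$ onto $\{\re\zeta>-\frac12\}$. Hence \eqref{study} holds exactly when $1-2\alpha/\nu\in[0,2]$.
\end{proof}

\subsection{Supports of Finite Area}

A non-zero classical Wigner distribution is never supported on a set of finite measure \cite{Janssen}. This qualitative uncertainty principle fails for $W_\nu$, even among the non-negative states.

\begin{corollary}
Let $1<\nu<\infty$ and $\Ber_\nu\psi=(\phi')^{\nu/2}$, where $\phi$ maps $\HH$ conformally onto a bounded convex polygon with $n$ vertices. Then the support of $W_\nu^\psi$ is the ideal hyperbolic polygon spanned by the preimages of the vertices. Its area is $(n-2)\pi$.
\end{corollary}

\begin{proof}
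By the Schwarz--Christoffel formula, the measure in \eqref{curvature} is $\sum_j\sigma_j\delta_{\zeta_j}$, where the $\zeta_j$ are the preimages of the vertices and $2\pi\sigma_j$ are the exterior angles. The law $\eta$ of $\sum t_j\zeta_j$ has the Euclidean convex hull of the $\zeta_j$ as its support. In the Klein model this is the ideal polygon in question. The result follows from \eqref{explicit} and the Gauss--Bonnet formula.
\end{proof}

\section{Further Research}\label{sec:further}

\subsubsection*{The Unitary Distribution at a Fixed Weight}

Let $\alpha_\nu$ be the supremum of $\ord\phi$ over all non-zero signals with $S_\nu^\psi\geq0$. Theorem \ref{thm:sandwich} gives $1\leq\alpha_\nu\leq1+1/\nu$. The upper bound uses only the non-negativity of $P_\nu^\psi$, so we do not expect it to be sharp. What is the true size of $\alpha_\nu-1$?

\subsubsection*{Higher Dimensions}

Quantization by reflections makes sense on the unit ball of $\C^n$ and on symmetric cones. Our sufficiency proofs depend on the explicit extreme points in the Herglotz theorem, which have no simple counterpart in several variables. We do not know whether the Harnack inequality in Theorem \ref{thm:hyperbolic}(ii) still characterizes the non-negative states on the ball when $n\geq2$.

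\end{document}
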